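\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{{\mathbb Z}}\def\bQ{{\mathbb Q}}\def\bF{{\mathbb F}}
\def\bD{{\mathbb D}}\def\bT{{\mathbb T}}\def\bY{{\mathbb Y}}
\def\bP{{\mathbb P}}\def\bB{{\mathbb B}}\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}\def\bN{{\mathbb N}}
\def\cO{{\mathcal O}}\def\cF{{\mathcal F}}\def\cI{{\mathcal I}}
\def\cA{{\mathcal A}}\def\cN{{\mathcal N}}\def\cV{{\mathcal V}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}
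\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\zc}{\mathrm{zc}}

\title[Integral Duality for Arithmetic Cohomology]{Integral Duality for Arithmetic Cohomology of $p$-adic Analytic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Artin--Verdier duality with $\bZ/p^n$-coefficients for every partially proper analytic space over a finite extension of $\bQ_p$. It is a Pontryagin duality between individual cohomology groups, and on a smooth space of dimension $d$ the dualizing complex is $\bZ/p^n(d+1)[2d+2]$. Passing to the limit, we extend Zhenghui Li's duality for arithmetic pro-\'etale cohomology to singular spaces and all $\bQ_p$-local systems, and show that the Hausdorff quotients of the cohomology groups are always in perfect duality. In dimension at least two we find exactly which Tate twists have Hausdorff cohomology on all smooth partially proper spaces. For local systems, this property already fails on $\bG_m$.
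\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper establishes arithmetic duality with finite $p$-power coefficients on all partially proper analytic spaces over a $p$-adic field, and works out its consequences for $\bQ_p$-coefficients.

\subsection{Motivation}
Fix a finite extension $K$ of $\bQ_p$, with completed algebraic closure $C$. For $X$ smooth, partially proper and geometrically irreducible of dimension $d$ over $K$, Zhenghui Li \cite[Theorem 1.1]{Li} proved a duality of solid complexes
\begin{equation}\label{eq:Li}
R\Gamma(X,\bQ_p(j))\simeq \bD_{\bQ_p}\big(R\Gamma_c(X,\bQ_p(d+1-j))[2d+2]\big)
\end{equation}
for pro-\'etale cohomology. He also showed that, when $X$ is Stein, $H^i(X,\bQ_p(j))$ and $H^{2d+2-i}_c(X,\bQ_p(d+1-j))$ are a nuclear Fr\'echet space and a space of compact type, dual to each other. This settled a conjecture of Colmez, Gilles and Nizio{\l} \cite{CGN}.

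The algebraic prototype says more. It holds with finite coefficients, group by group, for all constructible sheaves on all varieties. Finite coefficients are what one needs to study Brauer groups or abelian coverings, and the rational comparison theorems used in \cite{Li} do not see them. Nor can one descend a Poincar\'e duality for these groups from $C$: on the open unit disc $D$ one has $H^1_c(D_C,\mu_p)=0$, while $1+T$ gives a nonzero class in $H^1(D_C,\mu_p)$. We show that over $K$ the algebraic statement nevertheless carries over in full.

\subsection{Statement of the main theorems}
We use Berkovich's \'etale site. Let $\Lambda=\bZ/p^n$. For formal reasons, the functor $\cF\mapsto R\Hom(R\Gamma_c(X,\cF),\bZ)$ is represented by a complex $\omega_X$ (Section \ref{sec:omega}). Put
\[
\omega_{X,\Lambda}=\omega_X\otimes^L\Lambda,\qquad \bD(\cF)=R\mathscr Hom_\Lambda(\cF,\omega_{X,\Lambda}).
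\]
The content of duality lies in computing these objects.

\begin{theorem}[Integral arithmetic duality]\label{thm:A}
Let $X$ be a partially proper analytic space over $K$.
\begin{enumerate}[leftmargin=*]
\item If $X$ is smooth of pure dimension $d$, the trace map induces an isomorphism $\Lambda(d+1)[2d+2]\simeq\omega_{X,\Lambda}$. Thus, for every complex $\cF$ of \'etale sheaves of $\Lambda$-modules,
\[
\Ext^i_\Lambda(\cF,\Lambda(d+1))\simeq \Hom(H^{2d+2-i}_c(X,\cF),\Lambda).
\]
\item For arbitrary $X$, the functor $\bD$ is an involution of the category $D^b_{\zc}(X,\Lambda)$ of bounded Zariski-constructible complexes. For $\cF$ in this category, the group
\[
H^i(X,\cF)=\lim_Z H^i(Z,\cF)\qquad(Z\subset X\text{ compact analytic domains})
\]
is profinite, $H^{-i}_c(X,\bD\cF)$ is discrete and countable, and the two are Pontryagin dual.
\end{enumerate}
\end{theorem}

\begin{example}
Let $X$ be smooth of pure dimension $d$ and $L$ a $\bZ_p$-local system. Inverse limits of profinite groups are exact, so $H^i(X,L)$ is compact, with Pontryagin dual $H^{2d+2-i}_c(X,L^\vee\otimes\bQ_p/\bZ_p(d+1))$. For the open unit disc over $K$, the theorem says that $H^3_c(D,\mu_{p^n})$ is dual to the infinite compact group
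\[
H^1(D,\mu_{p^n})=\big(K^\times\times(1+T\cO_K[[T]])\big)/p^n .
\]
\end{example}

Let $\widehat\omega_X$ be the derived $p$-completion of $\omega_X$ on $X_{\proet}$. For a $\bZ_p$- or $\bQ_p$-local system $L$, put $L^D=L^\vee\otimes_{\bZ_p}\widehat\omega_X$. In the smooth case Theorem \ref{thm:A} gives $L^D=L^\vee(d+1)[2d+2]$.

\begin{theorem}[$p$-adic arithmetic duality]\label{thm:B}
Let $X$ be partially proper over $K$, and let $L$ be a $\bQ_p$-local system on $X$, with or without a lattice. Let $(M,N)$ be $(L,L^D)$ or $(L^D,L)$.
\begin{enumerate}[leftmargin=*]
\item The trace pairing induces a quasi-isomorphism $R\Gamma(X,N)\simeq\bD_{\bQ_p}(R\Gamma_c(X,M))$ in $D(\bQ_{p,\square})$.
\item $R\Gamma_c(X,M)$ is represented by a bounded complex of spaces of compact type, and $R\Gamma(X,N)$ by the dual complex of nuclear Fr\'echet spaces.
\item Write $H^{\sep}$ for the maximal Hausdorff quotient of a cohomology group $H$, and call $H$ separated if $H=H^{\sep}$. There are isomorphisms
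\[
H^i(X,N)^{\sep}\simeq H^{-i}_c(X,M)^*,\qquad H^{-i}_c(X,M)^{\sep}\simeq H^i(X,N)^*
\]
of nuclear Fr\'echet spaces and of spaces of compact type, respectively. Moreover, $H^i(X,N)$ is separated if and only if $H^{1-i}_c(X,M)$ is.
\end{enumerate}
\end{theorem}

One would like to remove the Hausdorff quotients, that is, to have Li's statement about Stein spaces for all $X$ and all $L$. This is impossible, in either direction.

\begin{theorem}[Separatedness]\label{thm:C}\
\begin{enumerate}[leftmargin=*]
\item Let $X$ be smooth and partially proper of pure dimension $d$, and let $j\notin\{1,\dots,d\}$. Then $H^i(X,\bQ_p(j))$ and $H^{2d+2-i}_c(X,\bQ_p(d+1-j))$ are separated, hence dual to each other, for all $i$.
\item If $d\ge2$ and $j\in\{1,\dots,d\}$, there is a geometrically connected open subset $X\subset\bA^d_K$ for which $H^{j+1}(X,\bQ_p(j))$ is not separated.
\item On the Stein curve $\bG_{m,K}$ there is a $\bQ_p$-local system $L$ of rank $4$, with a lattice, for which $H^2(\bG_{m,K},L)$ is not separated.
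\end{enumerate}
\end{theorem}

\begin{remark}
For $X$ smooth and connected, Theorem \ref{thm:B} shows that the linear forms on $H^{2d+2}_c(X,\bQ_p(d+1))$ form a line. So our trace agrees with that of \cite{Li} up to a nonzero scalar, and Theorem \ref{thm:B}(1) contains \eqref{eq:Li}. We do not reprove Li's result that the cohomology of $\bQ_p(j)$ on a smooth Stein space is separated.
\end{remark}

\subsection{Outline of the proof}
\subsubsection{Finite coefficients}
We compute the stalks of $\omega_{X,\bF_p}$. They are the colimits of the groups $H^i_c(U,\bF_p)^*$ over the \'etale neighbourhoods $U$ of a geometric point, so we may take $X$ to be a torus. Its standard perfectoid cover has a Galois group $\Gamma$ of dimension $d+1$. Tilting turns $U$ into a smooth Stein space $Y_U$ over $\bF_p((\pi))$ with an action of $\Gamma$.

On $Y_U$, Serre duality identifies the dual of the Artin--Schreier operator $\varphi-1$ on $H^d_c(Y_U,\cO)$ with an operator $\psi-1$ on $\cO(Y_U)$, where $\psi$ is a left inverse of the Frobenius $\varphi$. The kernel of $\psi$ has no $\Gamma$-homology, so $\psi-1$ may be replaced by $\varphi-1$. In the colimit over $U$, what remains is the homology of the regular representation of $\Gamma$, which is a single copy of $\bF_p$. Any nonzero trace then identifies the stalk, and no reciprocity law has to be checked.

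\subsubsection{$p$-adic coefficients}
By duality, restriction to a relatively compact open subset is a continuous map of profinite groups. Its image is countable, hence finite. Iterating this fact, we represent extension by zero with $\bZ_p$-coefficients by a compact map of complexes, which gives Theorem \ref{thm:B}. The examples in Theorem \ref{thm:C} come from a Hartogs figure and from a $p$-adic Liouville number.

\begin{remark}[Related work]\
\begin{enumerate}[leftmargin=*]
\item Besides \cite{CGN,Li}, whose duality is revisited in \cite{CGLN}, the closest work is that of Ansch\"utz, Le Bras and Mann. Their six-functor formalism yields derived arithmetic dualities on smooth spaces \cite[Remark 6.2.3]{ALBM}, so we claim no novelty for Theorem \ref{thm:B}(1) when $X$ is smooth; see also \cite{Hau}. That formalism has an integral version, which may offer another route to Theorem \ref{thm:A}(1). We do not use it.
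\item For proper $X$, duality with finite coefficients follows from the geometric dualities of Gabber, Zavyalov \cite{Zav}, Mann \cite{Man} and Li--Reinecke--Zavyalov \cite{LRZ}. The proper case for $\bQ_p$-local systems is due to Li--Nizio{\l}--Reinecke--Zavyalov \cite{LNRZ}. Pignon-Ywanne \cite{PY} proves mod $p$ duality over $C$ for spaces satisfying primitive comparison with compact support.
\item Section \ref{sec:finite} is modelled on Herr's proof of local Tate duality \cite{Her}, on Fontaine's description of Iwasawa cohomology by $\psi$ (see \cite{CC}), and on Milne's use of Serre duality in characteristic $p$ \cite{Mil}. Proposition \ref{prop:acyclic} is a form of the decompletion results for relative $(\varphi,\Gamma)$-modules \cite{AI}. Compactness of restriction maps was exploited by Kedlaya and Liu \cite{KL2}, and Lemma \ref{lem:nuclear} adapts the basic nuclear objects of Clausen and Scholze \cite[Lecture XIII]{SAG}. Theorems \ref{thm:B}(3) and \ref{thm:C}(2) parallel well-known features of Serre duality on noncompact complex manifolds \cite{Ser}.
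\end{enumerate}
\end{remark}

\subsection*{Organization of the paper}
Section 2 collects facts on \'etale cohomology and functional analysis. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections 3, 4 and 5, respectively.

\subsection*{Notations and conventions}
Analytic spaces are separated strictly analytic Berkovich spaces, of finite dimension and countable at infinity. We identify them with the associated rigid and adic spaces. Partially proper means without boundary. Open subsets are taken in the Berkovich topology, and $W\Subset W'$ means that $W$ has compact closure in $W'$. A compact domain is a finite union of affinoid domains.

We write $[A\to B]$ for a homotopy fibre and $\bD_R=R\underline{\Hom}_R(-,R)$ for the derived solid dual over $R=\bZ_p,\bQ_p$. The symbol $V^*$ means $\Hom(V,\Lambda)$ for a discrete $\Lambda$-module and $\underline{\Hom}(V,\bQ_p)$ for a solid $\bQ_p$-vector space. Condensed sets are cut off at a fixed uncountable strong limit cardinal.

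\section{Preliminaries}

\subsection{Cohomology with compact support}
In this subsection $X$ is partially proper over a non-archimedean local field of any characteristic. Sheaves on $X_{\et}$ are the overconvergent sheaves on Huber's \'etale site, with the same cohomology \cite[\S8.3]{Hub}. Pull-back to $X_{\proet}$ also preserves cohomology \cite[Corollary 3.17]{S13}. We suppress these pull-backs.

For a bounded below complex $M$ on $X_{\proet}$, we regard $R\Gamma(X,M)$ as the condensed complex $S\mapsto R\Gamma_{\proet}(X\times S,M)$. As in \cite{AGN,Li}, put
\[
R\Gamma_Z(X,M)=[R\Gamma(X,M)\to R\Gamma(X\setminus Z,M)],\qquad R\Gamma_c(X,M)=\colim_Z R\Gamma_Z(X,M),
\]
where $Z$ runs through the compact subsets. As for any sheaf on a locally compact space, $R\Gamma_c(W,M)$ is covariant in the open set $W$, has Mayer--Vietoris triangles, and commutes with increasing unions.

\begin{lemma}\label{lem:pairs}
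There are compact domains $Q_k\subset P_k\subset X$, $k\in\bN$, such that, functorially in $M$,
\[
R\Gamma_c(X,M)\simeq\colim_k\,[R\Gamma(P_k,M)\to R\Gamma(Q_k,M)].
\]
\end{lemma}
\begin{proof}
Exhaust $X$ by compact domains $Z_k$, each in the interior of the next. Choose a locally finite union of affinoid domains $N_k$ with $X\setminus Z_{k+1}\subset N_k\subset X\setminus Z_k$. The complexes $[R\Gamma(X,M)\to R\Gamma(N_k,M)]$ are interleaved with the $R\Gamma_{Z_k}(X,M)$. Now apply Mayer--Vietoris to the admissible covering $X=Z_{k+2}\cup N_k$, and take $P_k=Z_{k+2}$ and $Q_k=P_k\cap N_k$.
\end{proof}

\begin{lemma}\label{lem:countable}
Let $\cF\in D^b_{\zc}(X,\Lambda)$ and let $Z\subset X$ be a compact domain. Then $H^i(Z,\cF)$ and $H^i_c(X,\cF)$ are discrete and countable.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pairs} and Mayer--Vietoris it suffices to treat $H^i(Z,\cF)$ for $Z$ affinoid and $\cF$ a sheaf. Discreteness follows from \cite[Lemma 3.16]{S13}.

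An affinoid that is \'etale over $Z$ in Huber's sense is defined by $r$ equations in $r$ variables with invertible Jacobian, and a small perturbation of the equations does not change it \cite[\S1.7]{Hub}. Since $\cO(Z)$ is separable, there are only countably many such affinoids up to isomorphism. The sets of $Z$-morphisms between them are finite, their coverings have finite subcoverings, and $\cF$ has finitely many sections on each. Verdier's hypercovering theorem therefore writes $H^i(Z,\cF)$ as a countable colimit of finite groups.
\end{proof}

\subsection{The dualizing complex and the trace map}\label{sec:omega}
Let $X$ be partially proper over $K$. On abelian sheaves on $X_{\et}$, the functors $H^i_c(X,-)$ commute with filtered colimits. They vanish for large $i$, because $|X|$ and the Galois groups of the fields $\mathscr H(x)$ have bounded cohomological dimension; see \cite[\S\S2.5, 4.2, 5.2, 5.3]{Ber}. Hence $R\Gamma_c$ commutes with direct sums on $D(X_{\et},\bZ)$ and has a right adjoint. We let $\omega_X$ be its value on $\bZ$.

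Since $\omega_{X,\Lambda}=R\mathscr Hom_\bZ(\Lambda,\omega_X)[1]$, this complex represents the functor $\cF\mapsto R\Hom_\Lambda(R\Gamma_c(X,\cF),\Lambda)$ on $D(X_{\et},\Lambda)$. If $f\colon U\to X$ is separated and \'etale, then $R\Gamma_c(X,f_!-)=R\Gamma_c(U,-)$. So $f^*\omega_X=\omega_U$, and as $\Lambda$ is self-injective,
\begin{equation}\label{eq:formal}
H^i(U,\bD\cF)=H^{-i}_c(U,\cF)^* ,
\end{equation}
with restriction transposed to push-forward. In the same way, $\iota_*\bD=\bD\iota_*$ for a closed immersion $\iota$. None of this depends on the base field.

Suppose that $X$ is smooth of pure dimension $d$. Berkovich \cite[Theorem 7.2.1]{Ber} defines a $G_K$-equivariant trace $H^{2d}_c(X_C,\Lambda(d))\to\Lambda$; the construction only requires $p$ to be invertible in $K$ (see also \cite{Zav,LRZ}). It is surjective if $X\neq\emptyset$, and is compatible with \'etale push-forward and with change of $n$. Since $H^b_c(X_C,\Lambda)=0$ for $b>2d$ and $G_K$ has cohomological dimension $2$, the same properties hold for
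\[
\tr_X\colon H^{2d+2}_c(X,\Lambda(d+1))=H^2(G_K,H^{2d}_c(X_C,\Lambda(d+1)))\to H^2(G_K,\Lambda(1))=\Lambda .
\]
This trace corresponds to a morphism
\begin{equation}\label{eq:alpha}
\Lambda(d+1)[2d+2]\longrightarrow\omega_{X,\Lambda}.
\end{equation}

\subsection{Functional analysis in characteristic $p$}
For a Fr\'echet space $V$ over $\bF_p((\pi))$, let $V'$ be the group of continuous additive maps $V\to\bF_p$.

\begin{lemma}\label{lem:baire}
Let $u\colon V\to V$ be continuous and additive. Suppose that its transpose $u'\colon V'\to V'$ has countable kernel and cokernel, which we regard as discrete groups. Then $\ker u\to(\coker u')^*$ is bijective and $\coker u\to(\ker u')^*$ is surjective.
\end{lemma}
\begin{proof}
Let $V_1\supset V_2\supset\cdots$ be a basis of open subgroups. Then $V'$ is the increasing union of the profinite groups $S_k=(V/V_k)^*$, and $V=\lim V/V_k$ is the group of linear forms on $V'$ that are continuous on every $S_k$. The map $u'$ sends each $S_m$ continuously into some $S_{m'}$.

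As $\coker u'$ is countable, $S_k$ is covered by countably many cosets of the closed subgroups $S_k\cap u'(S_m)$, $m\ge1$. By Baire's theorem, $S_k\cap\im u'$ is open in $S_k$. So every linear form on $V'$ that kills $\im u'$ belongs to $V$. This proves the first claim.

The group $S_k\cap\ker u'$ is profinite and countable, hence finite. Given a linear form on $\ker u'$, we extend it to $S_k+\ker u'$, continuously on $S_k$, by induction on $k$, starting from $S_0=0$. If this is done for $k$, the form is continuous on
\[
(S_k+\ker u')\cap S_{k+1}=S_k+(S_{k+1}\cap\ker u').
\]
This subgroup is closed in $S_{k+1}$, so the form extends continuously to $S_{k+1}$. The result is an element of $V$, which proves the second claim.
\end{proof}

\subsection{Solid functional analysis}
We use the following facts over $\bQ_p$; see \cite[\S1]{ST}, \cite[\S3]{RR} and \cite[\S2 and Lemma 3.7]{Li}. Strong duality is an anti-equivalence between spaces of compact type and nuclear Fr\'echet spaces, and it preserves strict exact sequences. Both classes are stable under closed subspaces and Hausdorff quotients, and satisfy the open mapping theorem. They embed fully faithfully into solid vector spaces, where strict exact sequences remain exact and $V^*$ is the strong dual. Finally,
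\begin{equation}\label{eq:noext}
\bD_{\bQ_p}(V)=V^*\qquad\text{if $V$ is of compact type.}
\end{equation}

\begin{lemma}\label{lem:sep}
Let $V^\bullet$ be a complex of spaces of compact type and let $W^\bullet$ be the dual complex. For a solid cohomology group $H$ of either, put $H^{\sep}=\ker d/\overline{\im d}$. Then $H^{\sep}=H^{**}$, so this quotient depends only on $H$. One has
\[
H^i(W^\bullet)^{\sep}=H^{-i}(V^\bullet)^*,\qquad H^{-i}(V^\bullet)^{\sep}=H^i(W^\bullet)^* ,
\]
and $H^i(W^\bullet)$ is separated if and only if $H^{1-i}(V^\bullet)$ is.
\end{lemma}
\begin{proof}
For $S$ profinite, a map from $\ker d$ to the Banach space $\mathscr C(S,\bQ_p)$ that kills $\im d$ also kills its closure. Thus $H^*=(H^{\sep})^*$, and $H^{**}=H^{\sep}$ by reflexivity. The dual of $\ker d/\overline{\im d}$ is $(\im d)^\perp/(\ker d)^\perp$, which equals $\ker d^*/\overline{\im d^*}$ by Hahn--Banach. Lastly, $H^{1-i}(V^\bullet)$ is separated exactly when $V^{-i}\to V^{1-i}$ is strict. This happens exactly when its transpose $W^{i-1}\to W^i$ is strict.
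\end{proof}

By a Smith space we mean $(\prod_I\bZ_p)[1/p]$ with $I\subset\bN$. These are compact projective solid $\bQ_p$-vector spaces. Call a map of Smith spaces \emph{small} if it factors through a Banach space. Small maps form a two-sided ideal and are of trace class. A sequential colimit of Smith spaces along injective small maps is a space of compact type \cite[Corollary 3.38]{RR}.

Let $\cN\subset D(\bQ_{p,\square})$ consist of the colimits of sequences $P_0\to P_1\to\cdots$ of bounded complexes of Smith spaces along termwise small chain maps.

\begin{lemma}\label{lem:nuclear}
The class $\cN$ is stable under cones and sequential colimits. An object of $\cN$ with bounded cohomology is represented by a bounded complex of spaces of compact type.
\end{lemma}
\begin{proof}
Consider a morphism $\colim P_k\to\colim Q_k$ between two such colimits. The $P_k$ are compact. After reindexing the $Q_k$, the morphism is therefore given by chain maps $f_k\colon P_k\to Q_k$ and homotopies making the transition squares commute. Its cone is the colimit of the cones of the $f_k$. Their transition maps are triangular $2\times2$ matrices with small diagonal entries, and a product of two such matrices is small. So the cone lies in $\cN$. The formula $\bigoplus_m\colim_kP_{m,k}=\colim_k\bigoplus_{m\le k}P_{m,k}$ gives stability under countable sums, hence under sequential colimits.

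For the second assertion, write $t_k\colon P_k\to P_{k+1}$ for the transition maps. We make them injective by adding contractible complexes. Put $P_0'=P_0$. Given $P_k'$ with its projection $\mathrm{pr}$ onto $P_k$, let $Q_k$ be the contractible complex with $Q_k^i=P_k'^{\,i}\oplus P_k'^{\,i+1}$ and differential $(a,b)\mapsto(b,0)$. Every Smith space has the injective small endomorphism $s\colon(x_m)\mapsto(p^mx_m)$. Put $P'_{k+1}=P_{k+1}\oplus Q_k$, with transition map
\[
x\longmapsto\big(t_k(\mathrm{pr}\,x),\,(sx,\,s\,dx)\big).
\]
This is an injective, termwise small chain map. So $\colim P_k'$ is a complex $V^\bullet$ of spaces of compact type, quasi-isomorphic to $\colim P_k$. If its cohomology lies in degrees $(a,b]$, truncate it by putting $V^a/\ker d$ in degree $a$ and $\ker d$ in degree $b$.
\end{proof}

\section{Arithmetic Duality with Finite Coefficients}\label{sec:finite}
Until Section \ref{sec:smooth} we work on a torus, with coefficients in $\bF_p$.

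\subsection{Tilting the torus}
Let $\bT$ be the analytic split torus of dimension $d$ over $\bQ_p(\mu_{p^2})$. Let $\bT_r\to\bT$ be the Galois cover obtained by adjoining $\mu_{p^{r+2}}$ and the $p^r$-th roots of the coordinates. The Galois group of the tower is
\[
\Gamma=\bZ_p^d\rtimes(1+p^2\bZ_p).
\]
It is a uniform pro-$p$ group. By Lazard \cite{Laz}, the ring $\bF_p[[\Gamma]]$ is noetherian and $\Gamma$ is a Poincar\'e group of dimension $d+1$. For any $\bF_p[[\Gamma]]$-module $B$, put $H_a(\Gamma,B)=\Tor_a^{\bF_p[[\Gamma]]}(\bF_p,B)$. This commutes with filtered colimits. For a discrete $\bF_p$-linear representation $V$ one has
\begin{equation}\label{eq:lazard}
H_a(\Gamma,V^*)=H^a(\Gamma,V)^*,\qquad H_a(\Gamma,V)\simeq H^{d+1-a}(\Gamma,V).
\end{equation}

Let $E=\bF_p((\pi))$, and let $\bY$ be the analytic torus over $E$ with coordinates $T_1,\dots,T_d$. Put $T_0=1+\pi$. The limit of the $\bT_r$ is perfectoid, and its tilt is the completed perfection of $\bY$. The element $(b,a)\in\Gamma$ acts by
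\begin{equation}\label{eq:action}
T_0\mapsto T_0^a,\qquad T_i\mapsto T_0^{b_i}T_i\quad(1\le i\le d).
\end{equation}

We use the following consequences of \cite[Theorems 6.3, 7.12 and Corollaries 7.18, 7.19]{S12}. There is a homeomorphism $|\bY|=\lim|\bT_r|$, hence a proper map $q\colon|\bY|\to|\bT|$, under which rational domains in closed polyannuli pull back to such domains. To an \'etale map $U\to\bT$, tilting functorially attaches a $\Gamma$-equivariant \'etale map $Y_U\to\bY$. If $U$ is finite over an open set $W$, then $Y_U$ is finite over $q^{-1}(W)$. If $Z\subset U$ is a compact domain, with preimages $Z_r\subset U_r=U\times_\bT\bT_r$ and $Y_Z\subset Y_U$, then
\begin{equation}\label{eq:tilt}
H^b(Y_Z,\bF_p)=\colim_rH^b(Z_r,\bF_p).
\end{equation}

Apply this to the domains of Lemma \ref{lem:pairs}, whose preimages serve the same purpose for $U_r$ and $Y_U$. We get $H^b_c(Y_U,\bF_p)=\colim_rH^b_c(U_r,\bF_p)$. Take the colimit of the Hochschild--Serre spectral sequences of the covers $U_r\to U$ and dualize. This gives
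\begin{equation}\label{eq:HS}
E^2_{a,b}=H_a\big(\Gamma,H^b_c(Y_U,\bF_p)^*\big)\Longrightarrow H^{a+b}_c(U,\bF_p)^* .
\end{equation}
It is contravariant in $U$, since $f_!$ for $f$ \'etale commutes with pull-back.

Call an open set $W\Subset\bT$ \emph{standard} if it is defined by finitely many inequalities $|f_i|<1$, $|g_j|>1$ with $f_i,g_j$ Laurent polynomials. Such sets form a basis of the topology. Call $U\to\bT$ \emph{standard} if it is finite \'etale over a standard $W$. The standard $U$ are cofinal among the \'etale neighbourhoods of any geometric point. A \emph{standard affinoid} in $U$ is the preimage $Z$ of a rational domain contained in $W$. Standard affinoids exhaust $U$.

\begin{lemma}\label{lem:stein}
If $U$ is standard, then $Y_U$ is a smooth Stein space over $E$.
\end{lemma}
\begin{proof}
Finite covers of Stein spaces are Stein, so we may assume that $U=W$. Choose a closed polyannulus $P$ such that $W$ lies in the open polyannulus with the same radii. By the approximation lemma \cite[Corollary 6.7(i)]{S12}, for each Laurent polynomial $f$ there is a function $f'$ on the completed perfection of $q^{-1}(P)$ with
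\[
\max(|f(qy)|,|p|)=\max(|f'(y)|,|p|)\qquad\text{for all }y\in q^{-1}(P).
\]
After a small perturbation, some $p$-power of $f'$ lies in $E[T_1^{\pm1},\dots,T_d^{\pm1}]$. Hence $q^{-1}(W)$ is defined in an open polyannulus by inequalities $|f_i'|<1$, $|g_j'|>1$ with Laurent polynomials $f_i',g_j'$. The functions $f'_i$ and $1/g'_j$ embed it as a closed subspace in the product of this polyannulus with an open polydisc.
\end{proof}

If $Z$ is a standard affinoid, then $Y_Z$ is a smooth affinoid. With its spectral norm, $A=\cO(Y_Z)$ embeds isometrically into its completed perfection, which is the tilt of the completion of $\colim\cO(Z_r)$. So $\Gamma$ acts continuously and isometrically on $A$. Thus $A$ and $\cO(Y_U)$ are inverse limits of discrete representations, and in particular $\bF_p[[\Gamma]]$-modules.

Let $\varphi(x)=x^p$. The elements $T_0,\dots,T_d$ form a $p$-basis on closed polyannuli, and the relative Frobenius of an \'etale map is an isomorphism. Therefore
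\begin{equation}\label{eq:pbasis}
A=\bigoplus_{\alpha\in\{0,\dots,p-1\}^{d+1}}T^\alpha\varphi(A),\qquad T^\alpha=T_0^{\alpha_0}\cdots T_d^{\alpha_d}.
\end{equation}
By the open mapping theorem the decomposition is topological. Define $\psi(\sum T^\alpha x_\alpha^p)=x_0$. Then $\psi$ is continuous and $\psi\varphi=1$. By \eqref{eq:action}, $\Gamma$ preserves both $\varphi(A)$ and the sum of the other summands, so $\psi$ is $\bF_p[[\Gamma]]$-linear. All this passes to $\cO(Y_U)$, functorially in $U$.

\subsection{Duality in characteristic $p$}
We recall Serre duality for Stein spaces.

\begin{theorem}[{van der Put \cite{vdP}, Beyer \cite{Bey}; see also \cite[Theorem 2.9]{Mal}}]\label{thm:serre}
Let $Y$ be a smooth Stein space of pure dimension $d$ over $E$ and let $\cV$ be a vector bundle on $Y$. Then $H^i_c(Y,\cV)=0$ for $i\ne d$. There is a trace $t\colon H^d_c(Y,\Omega^d)\to E$ that makes each of $H^d_c(Y,\cV)$ and $\Hom(\cV,\Omega^d)$ the continuous $E$-linear dual of the other.
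\end{theorem}

The topology on $H^d_c$ is the inductive limit of the \v Cech topologies on the groups $H^d_Z$, and extension by zero along an open immersion is continuous. These coherent cohomology groups may also be computed on $Y_{\et}$.

\begin{proposition}\label{prop:charp}
Let $U$ be standard and $Y=Y_U$. Then $H^b_c(Y,\bF_p)=0$ for $b\ne d,d+1$. There are $\bF_p[[\Gamma]]$-linear maps, functorial in $U$,
\[
\cO(Y)^{\psi=1}\to H^{d+1}_c(Y,\bF_p)^*,\qquad \cO(Y)/(\psi-1)\to H^d_c(Y,\bF_p)^*,
\]
of which the first is bijective and the second surjective.
\end{proposition}
\begin{proof}
\emph{Step 1: a trace.} Embed $\bY$ in $\bP=\bP^d_E$, and let $\cI\simeq\Omega^d_\bP$ be the ideal sheaf of the complement. For the usual affine covering, a class in $H^d(\bP,\cI^m)$ is represented by a Laurent polynomial. Taking the constant term identifies $H^d(\bP,\cI)$ with $E$. For the \'etale map $f\colon Y\to\bP$, the counit $f_!\cO=f_!f^*\cI\to\cI$ gives an $E$-linear map
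\[
\lambda\colon H^d_c(Y,\cO)\longrightarrow H^d(\bP,\cI)=E .
\]
It is compatible with push-forward in $Y$, and it is $\Gamma$-equivariant by \eqref{eq:action}.

Let $\beta\in\{0,\dots,p-1\}^d$ and $T^\beta=T_1^{\beta_1}\cdots T_d^{\beta_d}$. The counit factors through every $\cI^m$, and $h\mapsto T^\beta h^p$ maps $\cI^m$ into $\cI$ for large $m$. Looking at constant terms, we find that $\lambda(T^\beta\varphi\xi)$ equals $\lambda(\xi)^p$ if $\beta=0$, and vanishes otherwise.

Let $\mathrm{res}(e)=\mathrm{Res}_{\pi=0}(e\,\dlog T_0)\in\bF_p$ for $e\in E$. This form is $\Gamma$-invariant, since the residue does not depend on the uniformizer and $a\equiv1\bmod p$ in \eqref{eq:action}. The Cartier operator gives $\mathrm{res}(e^p)=\mathrm{res}(e)$. For $0<i<p$ the form $T_0^ie^p\dlog T_0$ is exact, so $\mathrm{res}(T_0^ie^p)=0$. Thus the pairing
\[
\cO(Y)\times H^d_c(Y,\cO)\to\bF_p,\qquad\langle x,\xi\rangle=\mathrm{res}\,\lambda(x\xi),
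\]
is $\Gamma$-invariant and makes restriction adjoint to push-forward. Writing $x=\sum T^\alpha x_\alpha^p$, we also get
\begin{equation}\label{eq:adjoint}
\langle x,\varphi\xi\rangle=\sum_\alpha\mathrm{res}\,\lambda\big(T^\alpha\varphi(x_\alpha\xi)\big)=\langle\psi x,\xi\rangle .
\end{equation}

\emph{Step 2: the pairing identifies $H^d_c(Y,\cO)$ with $\cO(Y)'$.} Suppose first that $Y$ is open in $\bY$. Then $\lambda$ is continuous, so $\lambda(\xi)=t(\xi\eta)$ for some $\eta\in\Omega^d(Y)$. We claim that $\eta$ has no zero. If it vanished at a classical point $y$, with maximal ideal $\mathfrak m\subset\cO(Y)$, then $\eta\in\mathfrak m\,\Omega^d(Y)$ since $Y$ is Stein. So $\lambda$ would kill all classes annihilated by $\mathfrak m$. But the map $\Ext^d_\bP(\cO_{\{y\}},\cI)\to H^d(\bP,\cI)$ is nonzero, by Serre duality on $\bP$. It is the composite of $\lambda$ with the $\cO(Y)$-linear map
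\[
\Ext^d_\bP(\cO_{\{y\}},\cI)\to H^d_{\{y\}}(Y,\cO)\to H^d_c(Y,\cO),
\]
whose source is killed by $\mathfrak m$. This is a contradiction.

Theorem \ref{thm:serre} therefore holds for such $Y$ with $(\cO,\lambda)$ in place of $(\Omega^d,t)$. In general $Y$ has a finite \'etale map $g$ to such an open set. Apply the theorem to $g_*\cO$, which is self-dual under the trace form. We conclude that $\lambda$ identifies $H^d_c(Y,\cO)$ with the continuous $E$-linear dual of $\cO(Y)$. Finally, $E$ is self-dual under $(e,e')\mapsto\mathrm{res}(ee')$. So composition with $\mathrm{res}$ identifies the continuous $E$-linear dual of any Fr\'echet space $V$ with $V'$.

\emph{Step 3.} The Artin--Schreier sequence gives the asserted vanishing and an exact sequence
\[
0\to H^d_c(Y,\bF_p)\to H^d_c(Y,\cO)\xrightarrow{\varphi-1}H^d_c(Y,\cO)\to H^{d+1}_c(Y,\bF_p)\to0 .
\]
By Step 2 and \eqref{eq:adjoint}, the middle map is the transpose of $\psi-1$ on $\cO(Y)$. The outer terms are countable by Lemma \ref{lem:countable}, so Lemma \ref{lem:baire} applies. The resulting maps are induced by continuous $\Gamma$-equivariant maps on $\cO(Y)^{\psi=1}$ and $\cO(Y)$, hence are $\bF_p[[\Gamma]]$-linear.
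\end{proof}

\subsection{The kernel of $\psi$}
\begin{proposition}\label{prop:acyclic}
Let $Z$ be a standard affinoid and $A=\cO(Y_Z)$. Then $H_a(\Gamma,A^{\psi=0})=0$ for all $a$.
\end{proposition}
\begin{proof}
For an additive operator $D$ on $A$, put $\|D\|=\sup_{x\ne0}|Dx|/|x|$. If $e\in E^\times$ and $\|D\|<|e|$, then $e+D$ is bijective, by the geometric series.

\emph{Step 1: $\|g-1\|\to0$ as $g\to1$ in $\Gamma$.} Choose power-bounded affinoid generators $a_1,\dots,a_s$ of $A$. There is a constant $c$ such that every $x\in A$ is a power series in the $a_i$ with coefficients of absolute value at most $c|x|$. For $e\in E$ one has $|ge-e|\le|g\pi/\pi-1|\,|e|$. Hence
\[
\|g-1\|\le c\max\big(|g\pi/\pi-1|,\ |ga_1-a_1|,\dots,|ga_s-a_s|\big),
\]
which tends to $0$.

\emph{Step 2: a sharper estimate.} For $m\ge2$ and $0\le i\le d$, let $g_i=g_{i,m}\in\Gamma$ send $T_i$ to $T_0^{p^m}T_i$ and fix the other $T_j$. Enlarge $c$ so that $|T^\alpha|\,|x_\alpha|^p\le c|x|$ whenever $x=\sum T^\alpha x_\alpha^p$. We have
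\[
g_ix-x=\sum_\alpha(T_0^{\alpha_ip^m}-1)\,T^\alpha(g_ix_\alpha)^p+\sum_\alpha T^\alpha(g_ix_\alpha-x_\alpha)^p .
\]
So $\delta=\|g_i-1\|$ satisfies $\delta\le c\max(|\pi|^{p^m},\delta^p)$. For large $m$, Step 1 gives $c\delta^{p-1}<1$, whence $\delta\le c|\pi|^{p^m}$. Fix $m$ so large that
\begin{equation}\label{eq:estimate}
\|g_i-1\|<\varepsilon:=|\pi|^{p^{m-1}}\qquad(0\le i\le d).
\end{equation}

\emph{Step 3: an open subgroup.} The $g_i$ topologically generate $\Gamma_m=p^m\bZ_p^d\rtimes(1+p^m\bZ_p)$. For $i\ge1$ we have
\[
g_0(g_i-1)=(g_i-1)u_ig_0,\qquad u_i=1+g_i+\dots+g_i^{p^m}.
\]
The homology of $p^m\bZ_p^d$ with values in a module $B$ is computed by the Koszul complex of $g_1-1,\dots,g_d-1$, which has one copy of $B$ for each $J\subset\{1,\dots,d\}$. By the relation above, the action of $g_0$ lifts to this complex as $u_Jg_0$ on the copy indexed by $J$, where $u_J=\prod_{i\in J}u_i$. By Hochschild--Serre, $H_*(\Gamma_m,B)$ therefore vanishes if some $g_i-1$ with $i\ge1$ is bijective on $B$, or if all the operators $u_Jg_0-1$ are.

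The group $\Gamma_m$ preserves each summand $B=T^\alpha\varphi(A)$ of \eqref{eq:pbasis}. Identify $B$ with $A$ through $x\mapsto T^\alpha x^p$. Then $g_i$ acts as the isometry $T_0^{\alpha_ip^{m-1}}g_i$, and $g_i-1$ acts as
\[
e_i+T_0^{\alpha_ip^{m-1}}(g_i-1),\qquad e_i=T_0^{\alpha_ip^{m-1}}-1\in E.
\]
If $\alpha_i\ne0$, then $|e_i|=\varepsilon$, and this operator is bijective by \eqref{eq:estimate}. This settles the case where $\alpha_i\neq0$ for some $i\ge1$.

Otherwise, a nonzero $\alpha$ has $\alpha_0\neq0$ and $\alpha_1=\dots=\alpha_d=0$. In characteristic $p$ we have $u_i-1=\sum_{k=1}^{p^m}(g_i^k-1)$, so $\|u_J-1\|<\varepsilon$. Thus $u_Jg_0-1=(g_0-1)+(u_J-1)g_0$ acts on $B$ as $e_0+D$ with $\|D\|<\varepsilon=|e_0|$, and is bijective. We have shown that $H_*(\Gamma_m,A^{\psi=0})=0$.

\emph{Step 4.} Suppose that $a$ is minimal with $H_a(\Gamma,A^{\psi=0})\ne0$. As $\Gamma$ is pro-$p$, the kernel of $\bF_p[\Gamma_m\backslash\Gamma]\to\bF_p$ is an iterated extension of trivial modules. So its $\Tor_{a-1}$ against $A^{\psi=0}$ vanishes, and $H_a(\Gamma_m,A^{\psi=0})\to H_a(\Gamma,A^{\psi=0})$ is surjective. This contradicts Step 3.
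\end{proof}

\subsection{Duality for smooth spaces}\label{sec:smooth}
\begin{proposition}\label{prop:stalk}
Let $U$ run through the \'etale neighbourhoods of a geometric point $\bar x$ of $\bT$. Then $\colim_UH^i_c(U,\bF_p)^*$ is one-dimensional for $i=2d+2$ and zero otherwise.
\end{proposition}
\begin{proof}
Restrict to standard $U$ and put $\cA=\colim_U\cO(Y_U)$. Each $U$ contains a standard affinoid $Z$ that contains a smaller standard neighbourhood. So also $\cA=\colim_Z\cO(Y_Z)$, and $H_*(\Gamma,\cA^{\psi=0})=0$ by Proposition \ref{prop:acyclic}.

The kernel and cokernel of $\varphi-1$ on $\cO(Y_Z)$ are $H^0(Y_Z,\bF_p)$ and $H^1(Y_Z,\bF_p)$. For fixed $r$, the group $\colim_ZH^b(Z_r,\bF_p)$ is the stalk at $\bar x$ of the $b$-th direct image of $\bF_p$ under the finite \'etale map $\bT_r\to\bT$. It vanishes for $b>0$, and is the space of functions on the geometric fibre for $b=0$. By \eqref{eq:tilt}, $\varphi-1$ is surjective on $\cA$, and its kernel is the regular representation $\mathscr C(\Gamma,\bF_p)$.

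Now $\psi$ is surjective and $\psi(\varphi-1)=1-\psi$. Hence $\psi-1$ is surjective on $\cA$, and the sequence
\[
0\to\mathscr C(\Gamma,\bF_p)\to\cA^{\psi=1}\xrightarrow{\varphi-1}\cA^{\psi=0}\to0
\]
is exact. By Proposition \ref{prop:charp}, the colimit of the spectral sequences \eqref{eq:HS} is concentrated in the row $b=d+1$. Together with \eqref{eq:lazard}, this gives
\begin{align*}
\colim_UH^i_c(U,\bF_p)^*&\simeq H_{i-d-1}(\Gamma,\cA^{\psi=1})\simeq H_{i-d-1}(\Gamma,\mathscr C(\Gamma,\bF_p))\\
&\simeq H^{2d+2-i}(\Gamma,\mathscr C(\Gamma,\bF_p)).
\end{align*}
We conclude by Shapiro's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
It suffices to show that \eqref{eq:alpha} is an isomorphism after applying $-\otimes^L_\Lambda\bF_p$, so let $\Lambda=\bF_p$. Locally $X$ is \'etale over $\bG^d_{m,K}$, hence over $\bG^d_{m,\bQ_p}$, of which $\bT$ is an \'etale cover. So every stalk of $\omega_{X,\bF_p}$ is isomorphic to a stalk of $\omega_{\bT,\bF_p}$. By \eqref{eq:formal} and Proposition \ref{prop:stalk}, it is isomorphic to $\bF_p[2d+2]$.

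The map \eqref{eq:alpha} sends a local generator of $\bF_p(d+1)$ at $\bar x$ to the compatible family of traces $\tr_U\in H^{2d+2}_c(U,\bF_p)^*$, untwisted by that generator. None of them is zero. So the family is nonzero in the colimit, and \eqref{eq:alpha} is an isomorphism at $\bar x$.
\end{proof}

\subsection{Finiteness and singular spaces}
Let $X$ be any partially proper space over $K$.

\begin{lemma}\label{lem:bidual}
If $\cF\in D^b_{\zc}(X,\Lambda)$, then $\bD\cF\in D^b_{\zc}(X,\Lambda)$ and $\cF\simeq\bD\bD\cF$.
\end{lemma}
\begin{proof}
Boundedness follows from \eqref{eq:formal}. The other assertions are local on $X$; for constructibility see \cite[Theorem 3.5]{BH}. Locally $X$ has a closed immersion $\iota$ into an open polydisc, and $\iota_*\bD=\bD\iota_*$. So we may assume that $X$ is smooth. Then $\bD$ is $R\mathscr Hom_\Lambda(-,\Lambda)$ up to twist and shift, by Theorem \ref{thm:A}(1).

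Bhatt and Hansen \cite[Theorem 3.21]{BH} prove that, on Huber's site, this functor preserves Zariski-constructible complexes and satisfies biduality on them. Let $\theta$ be the morphism from Huber's site to $X_{\et}$. Zariski-constructible complexes are overconvergent, so $\theta^*$ and $R\theta_*$ are mutually inverse on them. By adjunction $R\theta_*R\mathscr Hom(\theta^*\cF,\Lambda)=R\mathscr Hom(\cF,\Lambda)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\cF\in D^b_{\zc}(X,\Lambda)$ and let $W\Subset W'$ be open subsets of $X$. Then the maps $H^i(W',\cF)\to H^i(W,\cF)$ and $H^i_c(W,\cF)\to H^i_c(W',\cF)$ have finite image.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:bidual} and \eqref{eq:formal}, the first map is the transpose of $H^{-i}_c(W,\bD\cF)\to H^{-i}_c(W',\bD\cF)$. So its image is a profinite group. It factors through $H^i(Z,\cF)$ for a compact domain $Z$ with $W\subset Z\subset W'$. By Lemma \ref{lem:countable} the image is countable, hence finite. The transpose of the second map is a map of the first kind for $\bD\cF$.
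\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
In view of Lemmas \ref{lem:countable} and \ref{lem:bidual} and of \eqref{eq:formal}, only the topology remains to be identified. Choose an exhaustion $W_0\subset Z_0\subset W_1\subset Z_1\subset\cdots$ of $X$ by open sets $W_k$ and compact domains $Z_k$. By Proposition \ref{prop:finite}, the tower of discrete groups $H^i(Z_k,\cF)$ is pro-isomorphic to a tower of finite groups. Hence the condensed group $H^i(X,\cF)$ equals $\lim H^i(Z_k,\cF)$ and is profinite. Its topology is defined by its finite images in the groups $H^i(W_k,\cF)=H^{-i}_c(W_k,\bD\cF)^*$. This is the topology of the Pontryagin dual of $\colim_kH^{-i}_c(W_k,\bD\cF)=H^{-i}_c(X,\bD\cF)$.
\end{proof}

\section{Arithmetic Duality with $p$-adic Coefficients}
Let $X$ be partially proper over $K$. The counit $R\Gamma_c(X,\omega_X)\to\bZ$ gives a trace
\[
R\Gamma_c(X,\widehat\omega_X)\to R\lim_nR\Gamma_c(X,\omega_X/p^n)\to\bZ_p
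\]
in $D(\bZ_{p,\square})$, compatible with open immersions. For $(M,N)=(L,L^D)$ or $(L^D,L)$, cup product and trace pair $R\Gamma(X,N)$ with $R\Gamma_c(X,M)$.

\subsection{Duality for $\bZ_p$-local systems}
In this subsection $L$ is a $\bZ_p$-local system. Then $M$ and $N$ are derived $p$-complete. By Lemma \ref{lem:bidual}, $M/p$ and $N/p$ lie in $D^b_{\zc}(X,\bF_p)$, and $N/p\simeq\bD(M/p)$.

\begin{proposition}\label{prop:Zp}
The pairing induces a quasi-isomorphism $R\Gamma(X,N)\simeq\bD_{\bZ_p}(R\Gamma_c(X,M))$.
\end{proposition}
\begin{proof}
Both sides are derived $p$-complete, so we may reduce modulo $p$. The complex $R\Gamma_c(X,M/p)$ is discrete, so the cohomology groups of its solid $\bF_p$-dual are the profinite groups $H^{-i}_c(X,M/p)^*$. Now apply Theorem \ref{thm:A}(2).
\end{proof}

A \emph{Banach complex} is a bounded complex of modules $(\bigoplus_I\bZ_p)^\wedge_p$, and a \emph{compact complex} is a bounded complex of modules $\prod_I\bZ_p$, with $I$ countable in both cases. If $V$ is a derived $p$-complete solid module, then $R\Hom((\bigoplus_I\bZ_p)^\wedge_p,V)=\prod_IV(*)$ lies in degree $0$. So every morphism in $D(\bZ_{p,\square})$ from a Banach complex to a Banach or compact complex is represented by a chain map.

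\begin{lemma}\label{lem:factor}
Let $W\Subset W'$ be open subsets of $X$. Then extension by zero factors as
\[
R\Gamma_c(W,M)\to P\to B\to R\Gamma_c(W',M),
\]
where $P\to B$ is a chain map from a compact complex to a Banach complex. The degrees of $P$ and $B$ lie in a range depending only on $\dim X$.
\end{lemma}
\begin{proof}
For $V$ open, let $A(V)$ be the derived $p$-completion of $R\Gamma_c(V,M)$. Its reduction $R\Gamma_c(V,M/p)$ is discrete, with countable cohomology in a range of degrees depending only on $\dim X$. So $A(V)$ is the completion of its underlying complex of abstract $\bZ_p$-modules. That complex is the sum of its shifted cohomology modules. Each of these is derived $p$-complete, and so has a minimal two-term resolution by completed free modules. Thus $A(V)$ is represented by a Banach complex $B(V)$ whose differential vanishes modulo $p$. In particular
\[
B(V)^i/p=H^i_c(V,M/p).
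\]

Choose open sets $W=W_0\Subset W_1\Subset\cdots$ whose union $W_\infty$ satisfies $W_\infty\Subset W'$. Represent extension by zero by chain maps $f_k\colon B(W_k)\to B(W_{k+1})$. By Proposition \ref{prop:finite}, the image of $f_k$ lies in the sum of $pB(W_{k+1})$ and a finitely generated submodule. By induction, $f_{n-1}\cdots f_0$ has finite image modulo $p^n$.

Let $B$ be the termwise $p$-completion of $\colim_kB(W_k)$. The terms of the colimit are torsion-free and countable modulo $p$, so $B$ is a Banach complex. It represents $A(W_\infty)$, as one sees modulo $p$. The image of $B(W_0)\to B$ is finite modulo every power of $p$. Its closure $P$ is therefore a subcomplex of compact, metrizable, torsion-free $\bZ_p$-modules, that is, a compact complex.

Finally, let $Z$ be the closure of $W_\infty$. The map $R\Gamma_c(W_\infty,M)\to R\Gamma_c(W',M)$ factors through $R\Gamma_Z(W',M)$, which is derived $p$-complete. So it factors through $A(W_\infty)\simeq B$.
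\end{proof}

\subsection{Duality for $\bQ_p$-local systems}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose first that $L$ has a lattice, and write $M=M_0[1/p]$ and $N=N_0[1/p]$ accordingly. Cohomology of a compact domain commutes with inverting $p$. By Lemma \ref{lem:pairs}, so does $R\Gamma_c$. For an exhaustion $W_0\Subset W_1\Subset\cdots$ of $X$, interleaved with compact domains, we thus have
\[
R\Gamma_c(X,M)=\colim_kR\Gamma_c(W_k,M_0)[1/p],\qquad R\Gamma(X,N)=R\lim_k\big(R\Gamma(W_k,N_0)[1/p]\big).
\]

By Lemma \ref{lem:factor}, the sequence $R\Gamma_c(W_k,M_0)$ is ind-isomorphic to a sequence
\[
P_0\to B_0\to P_1\to B_1\to\cdots
\]
of compact and Banach complexes, in which all maps may be taken to be chain maps. Hence $R\Gamma_c(X,M)=\colim P_k[1/p]$ belongs to $\cN$, and its cohomology vanishes above a degree depending only on $\dim X$. Since $R\underline{\Hom}(P_k,-)$ commutes with filtered colimits, we have $\bD_{\bQ_p}(P_k[1/p])=\bD_{\bZ_p}(P_k)[1/p]$. Proposition \ref{prop:Zp} then gives
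\begin{align*}
\bD_{\bQ_p}(R\Gamma_c(X,M))&\simeq R\lim_k\big(\bD_{\bZ_p}(P_k)[1/p]\big)\simeq R\lim_k\big(\bD_{\bZ_p}(R\Gamma_c(W_k,M_0))[1/p]\big)\\
&\simeq R\lim_k\big(R\Gamma(W_k,N_0)[1/p]\big)=R\Gamma(X,N),
\end{align*}
and this identification is induced by the pairing.

In general, $L$ has a lattice on a neighbourhood of each point of the Berkovich space \cite[Proposition 8.4.6, Lemma 9.1.11]{KL}. So $X$ is a countable union of open sets $X_k$ on which $L$ has a lattice. Consider the three properties just proved: the duality (1), membership of $R\Gamma_c$ in $\cN$, and the upper bound on its cohomological degrees. By Mayer--Vietoris and Lemma \ref{lem:nuclear}, they pass from $U$, $V$ and $U\cap V$ to $U\cup V$. They also pass to increasing unions. By induction on $k$ they hold for every open subset of $X_0\cup\dots\cup X_k$, and hence for $X$. This proves (1).

The complex $R\Gamma_c(X,M)$ is bounded below because $M$ is. So (2) follows from Lemma \ref{lem:nuclear}, \eqref{eq:noext} and (1). Part (3) follows from (2) and Lemma \ref{lem:sep}.
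\end{proof}

\section{Topology on Cohomology Groups}
We now prove Theorem \ref{thm:C}. Both counterexamples use the following observation. Let $H$ be a cohomology group as in Theorem \ref{thm:B}, and let $\Phi$ be a morphism of solid vector spaces from a Fr\'echet space to $H$. If $f_k\to f$ and $\Phi(f_k)=0$ for all $k$, then $\Phi(f)$ maps to $0$ in $H^{\sep}$. So if $\Phi(f)\ne0$, then $H$ is not separated.

\subsection{Tate twists}
\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Suppose first that $X$ is a naive interior of a smooth dagger affinoid, in the sense of \cite[\S3.1]{Li}. The proof of \cite[Theorem 3.6]{Li} shows that the terms of the Hochschild--Serre spectral sequence for $H^*(X,\bQ_p(j))$ are finite-dimensional, apart from contributions of $\Omega^{j-1}(X)/\ker d$. This space is zero for $j\notin\{1,\dots,d\}$. So $H^*(X,\bQ_p(j))$ is finite-dimensional. By Theorem \ref{thm:B}(3), so is $H^*_c(X,\bQ_p(d+1-j))$.

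Consider the solid complexes whose cohomology groups are countable direct sums of copies of $\bQ_p$. As $\bQ_p$ is compact and projective, they are stable under cones and sequential colimits. A smooth Stein space is an increasing union of naive interiors. A general $X$ is a countable union of Stein open subsets, whose finite intersections are Stein. By Mayer--Vietoris, each $H^i_c(X,\bQ_p(d+1-j))$ is therefore a countable direct sum of copies of $\bQ_p$. Such a space is of compact type, hence separated. We conclude by Theorem \ref{thm:B}(3).
\end{proof}

For a smooth space $Y$ over $K$, the isomorphisms $R^j\nu_*\widehat\cO(j)\simeq\Omega^j$ on $Y_C$, where $\nu$ is the projection from the pro-\'etale to the \'etale site, give natural multiplicative maps
\[
\mathrm{HT}\colon H^j(Y,\bQ_p(j))\to\Omega^j(Y_C).
\]
They send the Kummer class of a unit $u$ to $\dlog u$ \cite[Proposition 3.23, Lemma 3.24]{Ssur}. Let $\kappa\colon\cO(Y)\to H^1(Y,\bQ_p(1))$ be the morphism of solid vector spaces given by the boundary map of
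\[
0\to\bQ_p(1)\to\lim_{u\mapsto u^p}(1+\widehat\cO^{\circ\circ})\xrightarrow{\log}\widehat\cO\to0 .
\]
Locally, $p^n\kappa(f)$ is the Kummer class of $\exp(p^nf)$ for large $n$. So $\mathrm{HT}(\kappa(f))=df$.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
In $\bA^2\times\bG_m^{d-2}$, with coordinates $x,y,z_3,\dots,z_d$, let $X=U\cup V$, where
\[
U=\{|x|<1,\ |y|<|p|\},\qquad V=\{|p|<|x|<1,\ |y|<1\}.
\]
Let $\theta\in H^{j-1}(V,\bQ_p(j-1))$ be the product of the Kummer classes of the first $j-1$ of the units $x,z_3,\dots,z_d$. Let $\delta$ be the Mayer--Vietoris boundary map, and put
\[
\Phi\colon\cO(U\cap V)\to H^{j+1}(X,\bQ_p(j)),\qquad\Phi(f)=\delta(\kappa(f)\cup\theta).
\]
Take $f=x^{-1}\sum_{k\ge0}(y/p)^k$. The partial sums extend to $V$, so they are killed by $\Phi$. It remains to see that $\Phi(f)\ne0$.

If $\Phi(f)=0$, then $df\wedge\mathrm{HT}(\theta)$ is the sum of a form on $U_C$ and a form on $V_C$. Expand forms in wedge products of $dy$, $\dlog x$ and the $\dlog z_i$, with Laurent series as coefficients. Consider the power series in $y$ that multiplies $x^{-1}dy\wedge\mathrm{HT}(\theta)$. For a form on $U_C$ it is zero, and for a form on $V_C$ it converges for $|y|<1$. For $df\wedge\mathrm{HT}(\theta)$ it is $p^{-1}(1-y/p)^{-2}$, which does not converge there. This is a contradiction.
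\end{proof}

\subsection{A local system on $\bG_m$}
Let $X=\bG_{m,K}$, with coordinate $T$, and let $\partial=T\,d/dT$. For $\lambda\in\bZ_p$ we build a local system whose cohomology detects the cokernel of $\lambda-\partial$ on $\cO(X)$.

\subsubsection{Period sheaves}
Let $\chi$ be the cyclotomic character. Let $\ell$ be a variable on which $G_K$ acts by $g\ell=\ell+\log\chi(g)$, and put $\cR=\cO\bB_{\dR}[\ell]$, filtered by $\Fil^a\cR=(\Fil^a\cO\bB_{\dR})[\ell]$. By the filtered Poincar\'e lemma \cite[Corollary 6.13]{S13}, the sheaf $\Fil^a\bB_{\dR}$ is resolved by the total complex of the square formed by $\partial\colon\Fil^a\cR\to\Fil^{a-1}\cR$ and $\partial_\ell=d/d\ell$.

By \cite[Proposition 6.16]{S13}, $R\nu_*\mathrm{gr}^a\cO\bB_{\dR}$ vanishes for $a\ne0$. For $a=0$ its cohomology is $\cO$ in degree $0$ and $\cO\cdot\log\chi$ in degree $1$. Adjoining $\ell$ kills the class $\log\chi$. So, for $a<b$,
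\begin{equation}\label{eq:nu}
R\nu_*(\Fil^a\cR/\Fil^b\cR)=\begin{cases}\cO&\text{if }a\le0<b,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsubsection{The construction}
Let $\widetilde X\to X$ be the cover with group $G=\bZ_p(1)\rtimes G_K$ obtained by adjoining $\overline K$ and the $p$-power roots of $T$. The section $u=\log([T^\flat]/T)$ of $\Fil^1\cR$ on $\widetilde X$ satisfies $\partial u=-1$ and $gu-u\in\bQ_pt$ for $g\in G$.

The map $H^1(G_K,\bQ_pt^{-1})\to H^1(G_K,t^{-1}B_{\dR}^+)=K\cdot\log\chi$ is bijective, because its source has dimension $[K:\bQ_p]$ and $H^1_g(K,\bQ_p(-1))=0$ \cite[Example 3.9]{BK}. Hence there is $v\in\ell+t^{-1}B_{\dR}^+$ with $gv-v\in\bQ_pt^{-1}$ for all $g$.

Let $\Delta=\bQ_p[x,y]/(x^2,y^2)$. In $\Delta\otimes\cR(\widetilde X)$ put
\[
e=\exp(\lambda ux-vy-\ell xy),\qquad L=e\cdot\big(\bQ_p\,t\oplus\bQ_p\,t^2x\oplus\bQ_p\,y\oplus\bQ_p\,txy\big).
\]
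Thus $L=te\,\bQ_p[tx,t^{-1}y]$. Since $ge/e\in\bQ_p[tx,t^{-1}y]$, it is a continuous representation of the compact group $G$. We regard it as a local system of rank $4$ on $X$; it has a lattice.

The element $e$ is a unit of $(\Fil^0\cR)[tx,t^{-1}y]$. So $L\otimes\cR=\Delta\otimes\cR$, and
\[
L\otimes\Fil^a\cR=\Fil^{a+1}\cR\ \oplus\ x\Fil^{a+2}\cR\ \oplus\ y\Fil^a\cR\ \oplus\ xy\Fil^{a+1}\cR .
\]
The operators $\partial+\lambda x$ and $\partial_\ell+y+xy$ on $\Delta\otimes\cR$ kill $L$. They therefore correspond to $1\otimes\partial$ and $1\otimes\partial_\ell$ on $L\otimes\cR$.

Filter $\Delta$ by
\[
\Delta^a=\Delta\ \ (a\le-2),\qquad\Delta^{-1}=\langle1,y,xy\rangle,\qquad\Delta^0=\langle y\rangle,\qquad\Delta^a=0\ \ (a\ge1),
\]
and let $C_a$ be the total complex of
\[
\begin{CD}
\Delta^a\otimes\cO(X)@>{\partial+\lambda x}>>\Delta^{a-1}\otimes\cO(X)\\
@V{y+xy}VV@VV{y+xy}V\\
\Delta^a\otimes\cO(X)@>{\partial+\lambda x}>>\Delta^{a-1}\otimes\cO(X).
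\end{CD}
\]
Write $\bB^{a,b}=\Fil^a\bB_{\dR}/\Fil^b\bB_{\dR}$. Since $X$ is Stein, \eqref{eq:nu} gives, on underlying complexes and compatibly in $a$ and $b$,
\begin{equation}\label{eq:Ca}
R\Gamma(X,L\otimes\bB^{a,b})\simeq C_a/C_b .
\end{equation}
Note that $C_2=0$.

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
For $h\in\cO(X)$, the element $h\,xy$ in the lower left corner of the square is a $1$-cocycle of $C_{-2}/C_0$. Let $\eta(h)\in H^1(X,L\otimes\bB^{-2,0})$ be its class. Up to sign, it is the image of $h\cup\log\chi\in H^1(X,\widehat\cO)$ under the inclusion $\widehat\cO=\bQ_p\,txy\otimes\bB^{-1,0}\to L\otimes\bB^{-2,0}$. So $\eta$ is a morphism of solid vector spaces.

The fundamental exact sequence (see \cite[\S8]{LB}) is the top row of the diagram
\[
\begin{CD}
0@>>>\bQ_p@>>>t^{-2}\bB^{\varphi=p^2}@>>>\bB^{-2,0}@>>>0\\
@.@VVV@VVV@|\\
0@>>>\bB^{0,2}@>>>\bB^{-2,2}@>>>\bB^{-2,0}@>>>0 .
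\end{CD}
\]
Tensor with $L$, and let $\Phi(h)\in H^2(X,L)$ be the boundary of $\eta(h)$ for the top row. We claim that
\begin{equation}\label{eq:two}
h\in(\lambda-\partial)\cO(X)\ \Longrightarrow\ \Phi(h)=0\ \Longrightarrow\ \partial h\in(\lambda-\partial)\cO(X).
\end{equation}

Suppose that $h=(\lambda-\partial)f$, and put $w=-\partial f+\lambda fx\in\Delta\otimes\cO(X)$. Then
\[
(\partial+\lambda x)w=-\partial^2f\in\Delta^{-1}\otimes\cO(X),\qquad(y+xy)w=h\,xy-(\partial f)\,y .
\]
So $h\,xy$ is the coboundary of $w$ in $C_{-2}/C_0$, and $\eta(h)=0$. This is the first implication.

By the diagram and \eqref{eq:Ca}, the image of $\Phi(h)$ in $H^2(X,L\otimes\bB^{0,2})=H^2(C_0)$ is the class of $\pm(\partial h)\,xy$. If it vanishes, there are $f,f'\in\cO(X)$ with
\[
(\partial h)\,xy=(\partial+\lambda x)(fy)+f'(y+xy).
\]
Then $f'=-\partial f$ and $\partial h=(\lambda-\partial)f$. This is the second implication.

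Now let $n_1=1$ and $n_{k+1}=n_k+p^{n_k^2}$, and take $\lambda=\lim n_k\in\bZ_p$. Then $|\lambda-n_k|=|p|^{n_k^2}$. In particular $\lambda\notin\bZ$: otherwise the nonzero integers $\lambda-n_k$, of size $O(n_k)$, would be divisible by $p^{n_k^2}$. The series
\[
h=\sum_k(\lambda-n_k)T^{n_k}
\]
converges in $\cO(X)$. Its partial sums lie in $(\lambda-\partial)\cO(X)$, so they are killed by $\Phi$. The only formal Laurent series $f$ with $(\lambda-\partial)f=\partial h$ is $\sum n_kT^{n_k}$. It does not belong to $\cO(X)$, since $|n_k|=1$. By \eqref{eq:two}, $\Phi(h)\ne0$, and $H^2(X,L)$ is not separated.
\end{proof}

\end{document}
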